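\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb R}
\newcommand{\co}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\aug}{{\rm aug}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\begin{document}
\title[Neck separation for Hitchin representations]{Neck Separation for Hitchin Representations:\\ $G_2$ and the Cyclic Locus in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loftin identified the augmented moduli space of convex $\mathbb{RP}^2$ structures on a closed surface with the bundle of regular cubic differentials over $\overline{\mathcal M}_g$. We prove the corresponding theorem for every split simple group of rank two. In particular, the augmented $G_2$-Hitchin moduli space is homeomorphic to the bundle of regular sextic differentials. For a split simple group of any rank, we show that the holonomy map of cyclic Higgs bundles extends over $\overline{\mathcal M}_g$ to a closed continuous map with finite fibers. In rank two we also parametrize all positive representations of a punctured surface by meromorphic differentials. The proofs use the affine Toda equations, the flat geometry of the differential, and total positivity.
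\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$. Let $G$ be the group of real points of a split adjoint simple group of rank $l\ge2$, and let $h\ge3$ be its Coxeter number. The Hitchin component $\cH_S\subset\Hom(\pi_1S,G)/G$ is the component containing the Fuchsian representations into the principal $\mathbf{PSL}(2,\re)$ \cite{hitchin}. A marked conformal structure $\Sigma$ and a holomorphic $h$-differential $q$ on $\Sigma$ determine a cyclic Higgs bundle, and so a point $\Phi(\Sigma,q)\in\cH_S$. Labourie proved that $\Phi$ is an immersion, and that it is a diffeomorphism if $l=2$ \cite{labourie17}. For $\mathbf{PGL}(3,\re)$ this is the Labourie-Loftin parametrization of convex $\mathbb{RP}^2$ structures \cite{labourie07,loftin01}.

Loftin extended the $\mathbf{PGL}(3,\re)$ parametrization to a homeomorphism over the Deligne-Mumford compactification, and asked what happens for the other groups of rank two \cite[Theorem 1 and \S1.1]{loftin19}. We answer this question.

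Let $\cB_S^\aug$ be the bundle of regular $h$-differentials over augmented Teichm\"uller space. Let $\cH_S^\aug$ be the augmented Hitchin space. Its points are the limits of Hitchin representations which converge on the complement of a multicurve and degenerate along each curve of it. As in Loftin's work, a curve degenerates either because its holonomy ceases to be loxodromic or because its bulge becomes infinite, and in the second case we record the direction of the bulge. The definitions are in Section \ref{top-sec}.

\begin{thm}\label{main}
Let $G$ be of type $A_2$, $B_2$ or $G_2$, so that $h=3$, $4$ or $6$. Then $\Phi$ extends to a mapping class group equivariant homeomorphism $\cB_S^\aug\to\cH_S^\aug$. Hence the total space of the bundle of regular $h$-differentials over $\overline{\mathcal M}_g$ is homeomorphic to $MCG(S)\backslash\cH_S^\aug$.

The points of $\cH_S^\aug$ are exactly the following data: a multicurve $c$; a conjugacy class of positive representations on each component of $S-c$, with equal Jordan projections on the two sides of each curve; and a sign of the bulge at each curve with loxodromic holonomy.
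\end{thm}

Rank two is the whole range for this statement. For $l\ge3$ the domain of $\Phi$ has too small a dimension. If one adds the missing differentials, the resulting map is not injective for $g\ge3$, by work of Sagman-Smillie \cite{ss}. Most of Theorem \ref{main} nevertheless holds in every rank.

\begin{thm}\label{all-ranks}
For every $G$, the map $\Phi$ extends to an equivariant map $\cB_S^\aug\to\cH_S^\aug$ which is continuous, is closed, and has finite fibers. The induced map of moduli spaces has the same three properties. The extension preserves strata and is locally injective on each of them. Over Teichm\"uller space, the points which share their image with another point form a nowhere dense closed real-analytic subset.
\end{thm}

In particular, a sequence of cyclic Hitchin representations can converge on the complement of a multicurve only if the underlying pairs $(\Sigma_j,q_j)$ subconverge in the bundle of regular differentials. One would like $\Phi$ to be a closed embedding for every $G$. Theorem \ref{all-ranks} reduces this to injectivity, which we do not prove for $l\ge3$.

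The arguments of \cite{loftin19} rest on convex domains and on the Cheng-Yau theorem that a domain determines its affine sphere. We use two other tools. The first is a compactness statement, Proposition \ref{flat-disc}: a closed flat geodesic through the center of a large embedded flat disc has large holonomy, whatever the rest of the surface looks like. The second is an infinitesimal rigidity theorem on punctured surfaces which needs no assumption at the ends other than fixed residues.

\subsection{Degenerations in higher Teichm\"uller theory}

For $\mathbf{PGL}(3,\re)$, the ends which correspond to poles of the cubic differential were studied by Loftin \cite{loftin04}, Benoist-Hulin \cite{bh} and Nie \cite{nie}. Loftin-Zhang \cite{lz} described Loftin's topology by holonomy and bulge coordinates, and gave a second proof of his theorem by invariance of domain. Our definition of $\cH_S^\aug$ is modeled on their description, and in type $A_2$ Theorem \ref{main} is Loftin's theorem. Tamburelli \cite{tamburelli} treated regular quadratic differentials and $\mathbf{PSL}(2,\re)\times\mathbf{PSL}(2,\re)$. Polynomial quartic and sextic differentials were studied by Tamburelli-Wolf \cite{tw} and Evans \cite{evans}. Canary \cite{canary} discusses a conjectural augmented Hitchin component for $\mathbf{PSL}(d,\re)$.

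Several of our methods have earlier sources. The Toda form of the equations is due to Baraglia \cite{baraglia}. Complete solutions in type $A$ were studied by Li-Mochizuki \cite{lm}, and decay to the flat solution by Collier-Li \cite{cl}. Along rays $(\Sigma,tq)$, holonomy was compared with flat geometry by Loftin-Tamburelli-Wolf \cite{ltw} and Reid \cite{reid}. The Bochner identity in Section \ref{inverse-sec} is a form of Labourie's rigidity argument \cite{labourie17}. Li-Zhang \cite{lizhang} extended that argument to noncompact surfaces under integrability hypotheses on the variation; here the growth of the variation has to be proved. For positivity we rely on Lusztig \cite{lusztig}, Fock-Goncharov \cite{fg}, Guichard-Labourie-Wienhard \cite{glw}, and Beyrer-Guichard-Labourie-Pozzetti-Wienhard \cite{bglpw}.

\subsection{Outline}

Section \ref{top-sec} recalls positivity and defines the two augmented spaces. Section \ref{toda-sec} solves the Toda equations, with estimates which are uniform as necks pinch. Section \ref{forward-sec} constructs the extension of $\Phi$ and proves it is continuous. Section \ref{inverse-sec} proves compactness and local injectivity, and then the two theorems. The rank is arbitrary until Subsection \ref{end-subsec}.

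\section{Definitions and topology}\label{top-sec}

\subsection{Positive flags}

Fix a Cartan decomposition $\fg=\fk\oplus\fp$ and a maximal abelian subspace $\fa\subset\fp$, with Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_l$. Let $\lambda(A)\in\fa$ be the Jordan projection of $A\in G$. We call $A$ \emph{loxodromic} if all $\alpha_i(\lambda(A))>0$, and \emph{regular} if its centralizer has dimension $l$.

Let $x^+,x^-$ be the standard opposite full flags, and $N$ the unipotent radical of the stabilizer of $x^+$. We identify $n\in N$ with the flag $nx^-$. Let $N_{>0}$ be Lusztig's positive semigroup and $N_{\ge0}$ its closure. A tuple of at least three flags is \emph{positive} if an element of $G$ takes it to $(x^+,n_1,\dots,n_k)$ with all $n_i^{-1}n_{i+1}\in N_{>0}$. We use these standard facts \cite{lusztig,fg,glw}.
\begin{itemize}
\item Positivity is preserved by dihedral permutations and by passing to subtuples. Positive tuples form an open and closed subset of the pairwise transverse tuples.
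\item The flags which may be inserted between two consecutive entries of a positive tuple form a nonempty open set. This set is the same for every subtuple containing those two entries.
\item $N_{\ge0}N_{>0}N_{\ge0}=N_{>0}$. The simple root coordinates define a homomorphism $\chi\colon N\to\re^l$ whose components are positive on $N_{>0}$. On $N_{\ge0}$, the map $\chi$ is proper and vanishes only at $1$.
\end{itemize}
A positive triple is taken to the form $(x^+,1,n)$ with $\chi(n)=(1,\dots,1)$ by a unique element of $G$, which depends continuously on the triple. So $G$ acts freely and properly on positive triples.

Let $\varpi$ be the sum of the positive roots and $V$ the irreducible representation of highest weight $\varpi$. It has an invariant bilinear form, and a Euclidean norm for which $\fp$ acts symmetrically. For flags $x,y$, let $[x,y]$ be the absolute value of the bilinear pairing of their unit highest weight vectors. This function is continuous and symmetric, and it is nonzero exactly on transverse pairs. Put
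$$ {\rm cr}(a,b;c,d)=\log\frac{[a,c][b,d]}{[a,d][b,c]},\qquad \ell(A)=2\varpi(\lambda(A)).$$
The function cr is $G$-invariant. If $A$ is loxodromic with attracting and repelling flags $A^\pm$, and $x$ is transverse to both, then
\begin{equation}\label{period}
\ell(A)={\rm cr}(x,Ax;A^+,A^-).
\end{equation}

\subsection{Positive representations}

Let $P$ be a connected oriented surface of finite type and negative Euler characteristic. Let $\Lambda_P$ be the cyclically ordered set of attracting points $\gamma^+$ of nontrivial nonperipheral elements of $\pi_1P$. A representation of $\pi_1P$ is \emph{positive} if there is an equivariant map $\xi$ from $\Lambda_P$ to flags which takes cyclically ordered tuples to positive tuples. Hitchin representations are positive, and for them $\xi$ extends to a continuous positive map on the whole circle \cite{fg,glw}. Their restrictions to essential subsurfaces are therefore positive.

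\begin{thm}[\cite{bglpw}, Introduction and Proposition 8.6]\label{pos-thm}
\
\begin{enumerate}
\item The function {\rm cr} is strictly positive on positive quadruples.
\item If $\rho$ is positive and $\gamma\ne1$ is nonperipheral, then $\rho(\gamma)$ is loxodromic with attracting flag $\xi(\gamma^+)$.
\item A limit in $\Hom(\pi_1P,G)$ of positive representations is positive.
\item If $\rho_j$ are positive, $\gamma_j$ has nonzero intersection number with $e$, and $\alpha_i(\lambda(\rho_j(e)))\to0$ for some $i$, then $\ell(\rho_j(\gamma_j))\to\infty$.
\end{enumerate}
\end{thm}

Part (4) is a consequence of the collar lemma proved there. By (2) and (3), if positive representations $\rho_j$ converge to $\rho$, then $\xi_j\to\xi$ pointwise on $\Lambda_P$. Since $G$ acts properly on positive triples, a sequence of positive representations has at most one limit in $\Hom(\pi_1P,G)/G$.

For $\rho$ Hitchin, we write $\ell(\gamma)$ for $\ell(\rho(\gamma))$ and often omit $\xi$. By (1) and the additivity of cr, there is a $\pi_1S$-invariant measure $\mu$ on pairs of distinct points of the circle with $\mu([a,b]\times[c,d])={\rm cr}(a,b;c,d)$ for disjoint arcs in cyclic order \cite{mz}. By (\ref{period}), the geodesics which cross the axis of $\gamma$ in a given direction have mass $\ell(\gamma)$ modulo $\langle\gamma\rangle$.

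\begin{lem}\label{transverse}
Let $\rho_j$ be positive representations of a surface containing $P$ as an essential subsurface, whose restrictions to $\pi_1P$ converge. If $a_j$ and $b_j$ lie in two fixed disjoint closed arcs with endpoints in $\Lambda_P$, then $[\xi_j(a_j),\xi_j(b_j)]$ is bounded away from $0$.
\end{lem}

\begin{proof}
Let the arcs run from $p_1$ to $p_2$ and from $p_3$ to $p_4$, and choose $p_0\in\Lambda_P$ between $p_4$ and $p_1$. After applying a convergent sequence in $G$, we have $\xi_j(p_0)=x^+$, and the other flags are elements of $N$ with positive increments. Omitting $\xi_j$, write
$$a_j^{-1}b_j=(a_j^{-1}p_2)(p_2^{-1}p_3)(p_3^{-1}b_j).$$
The middle factor converges in $N_{>0}$. The outer factors lie in $N_{\ge0}$ and have $\chi$ bounded by $\chi(p_1^{-1}p_4)$, so they subconverge. Similarly $a_j$ subconverges. Every limit of $a_j^{-1}b_j$ lies in $N_{>0}$, so the limiting flags are transverse.
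\end{proof}

\begin{lem}\label{contract}
Let $\rho$ be positive, $e\in\pi_1P$ peripheral, and $p\in\Lambda_P$. Then $\xi(e^kp)$ converges as $k\to+\infty$ to a flag $x_e$ independent of $p$. The Lie algebra of the centralizer of $\rho(e)$ is solvable.
\end{lem}

\begin{proof}
Normalize so that $\xi(e^{-1}p)=x^+$ and the elements $n_k=\xi(e^kp)$, $k\ge0$, have positive increments. Then $\chi(n_k)$ increases and is bounded by $\chi(\xi(e^{-2}p))$. By the properties of $\chi$, the sequence $n_k$ converges to a flag $x_e$, and the open set $O_k$ of flags which may be inserted between $n_k$ and $n_{k+1}$ shrinks to $x_e$. The orbit of another point is interlaced with that of $p$, and so has the same limit.

We have $O_k=\rho(e)^kO_0$. If $B$ commutes with $\rho(e)$ and is so close to $1$ that $BO_0$ meets $O_0$, then $BO_k$ meets $O_k$ for all $k$. Thus $B$ fixes $x_e$ and lies in a Borel subgroup.
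\end{proof}

\subsection{The augmented Hitchin space}

A \emph{multicurve} $c$ is a possibly empty set of disjoint, essential, pairwise non-homotopic simple closed curves on $S$. Its \emph{pieces} are the components of $S-c$. When we write $e\in c$, the curve $e$ carries either of its two orientations.

For a positive quadruple normalized as $(x^+,n,x^-,n')$, define the \emph{shear} $\tau\in\fa$ by
$$\alpha_i(\tau)=\log|\chi_i(n')/\chi_i(n)|.$$
Moving $n'$ by $\exp a$ adds $a$ to $\tau$. Now let $e\in c$, and lift $e$ to the universal cover. Let $P$ and $P'$ be the lifted pieces on its right and left, and choose $p\in\Lambda_P$ and $p'\in\Lambda_{P'}$. For a positive representation of a subsurface containing $e$ and these pieces, let $\tau_e$ be the shear of $\xi(e^+,p,e^-,p')$. The \emph{bulge} $b_e$ is the orthogonal projection of $\tau_e$ to $\lambda(\rho(e))^\perp$.

Each $|\chi_i|$ is monotone along either side of the axis of $e$. Hence:
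\begin{itemize}
\item[$(*)$] Moving $p$ or $p'$ anywhere on its side of the axis changes $\tau_e$ by an integer multiple of $\lambda=\lambda(\rho(e))$ plus a vector $a$ with $|\alpha_i(a)|\le\alpha_i(\lambda)$ for all $i$.
\end{itemize}
So $b_e$ changes by $O(|\lambda|)$. Dehn twists about the curves of $c$ do not change $b_e$.

Let $\bar\fa$ be the compactification of $\fa$ by its sphere at infinity. Consider data $z=(c,(\rho_P),(b_e))$, with a class $\rho_P\in\Hom(\pi_1P,G)/G$ for each piece and a point $b_e\in\partial\bar\fa$ for each $e\in c$ with loxodromic holonomy. Hitchin representations $\rho_j$ \emph{converge} to $z$ if their restrictions converge to the $\rho_P$, and $b_e(\rho_j)\to b_e$ for each such $e$. Let $\cH_S^c$ be the set of these limits, and put
$$\cH_S^\aug=\bigsqcup_c\cH_S^c,\qquad \cH_S^\emptyset=\cH_S.$$
Each $\rho_P$ is positive by Theorem \ref{pos-thm}.

A point of $\cH_S^{c'}$ with $c'\subset c$ has restrictions to the pieces of $c$. It also has a bulge in $\bar\fa$ at each loxodromic $e\in c$, which is finite if $e\notin c'$. A basic neighborhood of $z$ consists of all such points whose restrictions, and whose bulges at the loxodromic curves of $z$, lie in given small open neighborhoods of those of $z$. By $(*)$, this defines a topology which does not depend on the points $p,p'$. It is first countable, and $MCG(S)$ acts by homeomorphisms.

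\subsection{Regular differentials}

A \emph{regular $h$-differential} on a noded Riemann surface is a holomorphic $h$-differential $q$ on the complement of the nodes, with poles of order at most $h$, which satisfies the following matching condition. If $e$ is an oriented loop pinched to a node and $z$ is a coordinate on either branch, write $q=(a+O(z))(dz/z)^h$. Then
$$R_e=a\Big(\oint_e\frac{dz}z\Big)^h$$
must be the same for both branches. We call $R_e$ the \emph{residue}, and we write $\omega_e$ for any $h^{\rm th}$ root of it.

Regular differentials form a vector bundle $\cB_S^\aug$ over augmented Teichm\"uller space. Its total space is metrizable and has strata $\cB_S^c$. A sequence converges if the marked surfaces converge and the differentials converge locally uniformly away from the nodes of the limit. Convergence to a point of $\cB_S^c$ is unaffected if we apply Dehn twists about $c$ to the terms. The quotient by $MCG(S)$ is the total space of the usual V-manifold bundle over $\overline{\mathcal M}_g$. See \cite{hk,loftin19,lz}.

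For a surface $P$ with $n$ punctures, let $\cB_P$ be the bundle over its Teichm\"uller space of $h$-differentials with poles of order at most $h$. By Riemann-Roch, $\cB_P$ is a cell of real dimension $(2h+2)|\chi(P)|$, and the residues map each fiber onto $\co^n$. In particular, if $n>0$, every point of $\cB_P$ is a piece of a point of $\cB_S^c$, where $S$ is the double of $P$.

\section{The affine Toda equations}\label{toda-sec}

\subsection{The flat connection}

We recall the construction of \cite{hitchin,baraglia}. Choose a Cartan subalgebra of $\fg_\co$, unrelated to $\fa$, with simple roots $\beta_1,\dots,\beta_l$ and lowest root $\beta_0$. Then $\sum_{a=0}^ln_a\beta_a=0$ for positive integers $n_a$ with $n_0=1$ and $\sum n_a=h$. Use the Killing form to regard the roots as vectors in their real span $\mathfrak h$. Let $x_0\in\mathfrak h$ satisfy $\beta_a(x_0)=1$ for $a\ge1$. It is a positive combination of $\beta_1,\dots,\beta_l$. Root height modulo $h$ gives a grading $\fg_\co=\bigoplus\fg_j$.

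Let $*$ be the adjoint for a compatible compact form, and choose root vectors with $[E_a,E_a^*]=\beta_a$. Hitchin's involution $\sigma$ commutes with $*$, preserves the grading, negates $E_0$, and sends $E_1,\dots,E_l$ to their negatives up to a diagram symmetry. We realize $\fg$ as the fixed set of $X\mapsto-\sigma(X^*)$, so that $\fk_\co$ and $\fp_\co$ are the eigenspaces of $\sigma$.

In a conformal coordinate $z$, the Toda equation for a function $w$ with values in $\mathfrak h$ is
\begin{equation}\label{toda}
w_{z\bar z}=\sum_{a=1}^le^{\beta_a(w)}\beta_a+|q|^2e^{\beta_0(w)}\beta_0 .
\end{equation}
Here $w$ transforms so that each $e^{\beta_a(w)}|dz|^2$, $a\ge1$, is a metric. Put
$$\phi=\sum_{a=1}^le^{\beta_a(w)/2}E_a+qe^{\beta_0(w)/2}E_0,\qquad \nabla=d+\tfrac12(\partial w-\bar\partial w).$$
Then $\nabla_{\bar z}\phi=0$, and (\ref{toda}) says that
$$D=\nabla+\phi\,dz+\phi^*d\bar z$$
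is flat. If $w$ is $\sigma$-invariant, $D$ is a $G$-connection on the bundle associated to the circle bundle of tangent directions by $\theta\mapsto\exp(i\theta x_0)$. A \emph{frame} is a $G$-valued function $F$ for which $F^{-1}dF$ is the connection form. On a closed surface, the holonomy of $D$ is $\Phi(\Sigma,q)$, up to a fixed normalization of $q$. The coefficients of $\phi$ satisfy
\begin{equation}\label{q-product}
q=\prod_{a=0}^l\phi_a^{n_a}.
\end{equation}

\subsection{Uniform estimates}

Let $k$ be the complete hyperbolic metric on the complement of the nodes, scaled so that $(\log k)_{z\bar z}=k$. We use the complete background metric
$$m=(k^h+|q|^2)^{1/h}.$$
Put $\Delta=m^{-1}\partial_z\partial_{\bar z}$, $\kappa=|q|^2/m^h$ and $\varrho=\Delta\log m$. For $w=(\log m)x_0+u$, equation (\ref{toda}) becomes
\begin{equation}\label{u-eq}
\Delta u={\rm grad}\,Q(u),\qquad Q(u)=\sum_{a=1}^le^{\beta_a(u)}+\kappa e^{\beta_0(u)}-\varrho\,(x_0,u).
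\end{equation}

\begin{prop}\label{existence}
For each point of $\cB_S^\aug$, equation (\ref{u-eq}) has a unique bounded solution, and it is $\sigma$-invariant. Along a convergent sequence in $\cB_S^\aug$ these solutions are uniformly bounded, and they converge in $C^\infty_{\rm loc}$ away from the nodes to the solution at the limit.
\end{prop}

\begin{proof}
All constants are uniform along a convergent sequence. We first claim that the hyperbolic covariant derivative $q'$ of $q$ satisfies $|q'|_k\le C(1+|q|_k)$. On the thick part this is clear. On a collar or cusp, take a cylindrical coordinate $\zeta$ of period $2\pi i$ in which $k$ is rotationally invariant, and let $d$ be the $\zeta$-distance to the boundary. Write $q=f\,d\zeta^h$. Since $f$ is bounded near the boundary, its Laurent expansion gives $f_\zeta=O(e^{-d})$. Also $|d\zeta|_k\le C(1+d)$, and the circles have bounded geodesic curvature. Hence $|q'|_k\le C|q|_k+Ce^{-d}(1+d)^{h+1}$, which proves the claim.

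With $s=|q|_k^2$, a computation gives
$$\varrho=(1+s)^{-1/h}\left(\frac1{1+s}+\frac{|q'|_k^2}{h(1+s)^2}\right),\qquad 1-\kappa=\frac1{1+s}.$$
Thus $(1-\kappa)^2\le\varrho\le C$. In particular $m$ has bounded curvature.

The function $Q$ is convex, and it is uniformly proper. Indeed, an upper bound on $Q$ bounds each $\beta_a(u)$, $a\ge1$, from above. It then bounds each from below, because $\kappa\ge\frac12$ or $\varrho\ge\frac14$. So a solution satisfies $\Delta|u|^2\ge2(Q(u)-Q(0))>0$ wherever $|u|\ge C$. Solve (\ref{u-eq}) with zero boundary values on an exhaustion, by minimizing the associated convex functional. The maximum principle gives $|u|\le C$, and interior estimates give a global solution with this bound.

The Hessian of $Q$ is uniformly positive on bounded sets. So two bounded solutions satisfy $\Delta|u-u'|^2\ge\epsilon|u-u'|^2$, and they agree by the Omori-Yau maximum principle. Uniqueness implies $\sigma$-invariance. Finally, the hyperbolic metrics converge smoothly away from the nodes. So every subsequence of solutions subconverges to a bounded solution, and uniqueness identifies the limit.
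\end{proof}

From now on $D$ is the connection defined by this solution.

\subsection{The flat solution}\label{flat-subsec}

Away from the zeros of $q$, choose $\zeta$ with $q=d\zeta^h$. Then (\ref{toda}) reads $w_{\zeta\bar\zeta}={\rm grad}\,Q_0(w)$ for $Q_0=\sum_{a=0}^le^{\beta_a}$. The minimum point $w_0$ of $Q_0$ is a constant solution. Its Higgs field $Z$ commutes with $Z^*$, and its connection form is $\iota(d\zeta)$, where
$$\iota(\zeta)=\zeta Z+\bar\zeta Z^*\in\fp .$$
By Kostant \cite{kostant}, $Z$ is regular semisimple and is an eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/h}$. We take $\fa$ to be the centralizer of $Z$ in $\fg$. Then $\iota$ maps $\co$ conformally onto the Coxeter plane in $\fa$.

The following properties of this plane are classical \cite[\S\S3.17--3.19]{humphreys}. The root hyperplanes cut it in $h$ equally spaced lines, which we call \emph{walls}. The roots vanishing on one wall form a system of type $A_1\times\dots\times A_1$. The dihedral group generated by the reflections in the walls is induced by a subgroup of $W$, and the $2h$ open sectors lie in distinct Weyl chambers. It follows that two points of the plane are $W$-conjugate only if they lie in one dihedral orbit.

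\begin{lem}\label{decay}
At the center of an immersed Euclidean disc of radius $r\ge2$ for the metric $|q|^{2/h}$, the connection form is $\iota(d\zeta)+O(e^{-\epsilon r})$. The constants depend only on $G$.
\end{lem}

\begin{proof}
The function $Q_0$ is strictly convex and grows exponentially in every direction. So $f=|w-w_0|$ satisfies $f_{\zeta\bar\zeta}\ge\epsilon(e^{\epsilon f}-1)$ weakly. The Keller-Osserman estimate bounds $f$ at distance $1$ from the boundary. Comparison with a radial solution of $f_{\zeta\bar\zeta}=\epsilon^2f$ then gives exponential decay toward the center, and interior estimates give the same for $dw$.
\end{proof}

\section{From regular differentials to representations}\label{forward-sec}

\subsection{The holonomy of an end}

Let $y\in\cB_S^c$, and let $\rho_P$ be the holonomy of $D$ on the piece $P$. By Proposition \ref{existence}, if $y_j\to y$, then the restrictions to $P$ of the holonomies of $y_j$ converge to $\rho_P$. Taking $y_j$ without nodes, we see that $\rho_P$ is positive.

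\begin{prop}\label{ends}
For $e\in c$ in the boundary of $P$, the element $\rho_P(e)$ is regular, and its semisimple part is conjugate to $\exp\iota(\omega_e)$.
\end{prop}

\begin{proof}
Suppose $R_e\ne0$. The end is then a flat half-cylinder of period $\omega_e$. By Lemma \ref{decay}, the holonomy around a circle far out in the end tends to $\exp\iota(\omega_e)$, which identifies the semisimple part. The derived algebra of the centralizer of this element is a sum of copies of $\mathfrak{sl}_2$. By Lemma \ref{contract}, the unipotent part of $\rho_P(e)$ is nontrivial in each copy. So $\rho_P(e)$ is regular.

Suppose $R_e=0$. Then $|q|_k$ and its derivatives tend to $0$ in the cusp. Any limit of translates of $u$ into the cusp is a bounded solution on the hyperbolic plane with $q=0$. By the uniqueness argument above, it is the constant Fuchsian solution. So in an upper half-plane coordinate $s+it$, the connection form is
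\begin{equation}\label{cusp-form}
(E+o(1))\frac{ds}t+(H+o(1))\frac{dt}t,\qquad t\to\infty,
\end{equation}
where $E$ is principal nilpotent and $H\in\fp$ is regular. The holonomy around the horocycle at height $t$ is $\exp(Ct^{-1}(E+o(1)))$ with $C\ne0$. It tends to $1$, so $\rho_P(e)$ is unipotent. It is regular because regularity is an open condition in $\fg$.
\end{proof}

Thus $e$ is loxodromic exactly when $\omega_e$ lies on no wall. In that case let $s_e\in W$ take $\iota(\omega_e)$ into the positive chamber, and let $b_e\in\partial\bar\fa$ be the direction of $s_e\iota(i\omega_e)$. This does not depend on the choice of the root $\omega_e$. Define
$$\Phi(y)=(c,(\rho_P),(b_e)).$$

\begin{lem}\label{residues}
$\Phi(y)$ determines the residues of $y$.
\end{lem}

\begin{proof}
The holonomy determines the dihedral orbit of $\omega_e$. If $\omega_e$ is on a wall, this is a single orbit of the rotations of order $h$, and so $R_e$ is determined. Otherwise it consists of two such orbits, exchanged by a reflection. Reflections anticommute with $i$, so the two orbits give opposite values of $b_e$.
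\end{proof}

\subsection{Convergence of the bulge}

\begin{prop}\label{continuous}
$\Phi$ is a continuous map from $\cB_S^\aug$ to $\cH_S^\aug$.
\end{prop}

\begin{proof}
Let $y_j\to y\in\cB_S^c$, and let $e\in c$ be loxodromic for $y$. It remains to prove that the bulges of $y_j$ at $e$ tend to $b_e$. Applied to sequences without nodes, this also shows that $\Phi(y)\in\cH_S^c$. If $e$ is a node of $y_j$, the claim follows from the continuity of the residue. So assume it is not.

Let $t_j\to0$ be the plumbing parameter. On the plumbing annulus,
$$q_j=\big(a_j+O(|z|+|t_j/z|)\big)(dz/z)^h,\qquad a_j\to a\ne0.$$
Remove a fixed large collar from each end of the annulus. On the rest, $q_j=d\zeta^h$, where the period $\omega_j$ of $d\zeta$ tends to $\omega_e$. Along a radial path from right to left, with cylindrical parameter $s\in[s_0,s_1]$, we have
\begin{equation}\label{crossing}
\int d\zeta=(i\omega_e+o(1))\frac{|\log|t_j||}{2\pi}.
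\end{equation}

Let $d$ be the cylindrical distance to the ends of the plumbing annulus, and let $F$ be a frame along the path. By Lemma \ref{decay},
$$A_s=F(s)^{-1}\rho_j(e)F(s)=\exp\iota(\omega_j)+O(e^{-\epsilon d}).$$
Its derivative $A_s'=[A_s,F^{-1}F']$ is $O(e^{-\epsilon d})$ as well. Since $\iota(\omega_e)$ is regular, we can write $A_s=K_s\exp(a)K_s^{-1}$, where $a\in\fa$ is near $\iota(\omega_e)$ and $K_s$ is a smooth function of $A_s$. Here $K_s-1$ and $K_s'$ are $O(e^{-\epsilon d})$. The $A_s$ are all conjugate, so $a$ does not depend on $s$.

Now $FK$ conjugates $\exp a$ to $\rho_j(e)$ for every $s$. So $(FK)^{-1}(FK)'$ lies in $\fa$, and it equals $\iota(\zeta')+O(e^{-\epsilon d})$. Integrating,
$$F(s_1)K_{s_1}=F(s_0)K_{s_0}\exp\Big(\iota\Big(\int d\zeta\Big)+O(1)\Big),$$
with the error in $\fa$. In the frame $F(s_0)$, the representation of the right-hand piece converges. By Lemma \ref{transverse}, the triple $\xi_j(e^+,e^-,p)$ then converges to a positive triple. The same holds for $\xi_j(e^+,e^-,p')$ in the frame $F(s_1)$. Therefore $\tau_e=s_e\iota(\int d\zeta)+O(1)$. Since $\iota(i\omega_e)\perp\iota(\omega_e)$, the claim follows from (\ref{crossing}).
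\end{proof}

\section{From representations to regular differentials}\label{inverse-sec}

\subsection{Flat discs and long curves}

\begin{prop}\label{flat-disc}
For each $L>0$ there is $r=r(L,g,G)$ with the following property. Let $q\ne0$ be a holomorphic $h$-differential on a closed Riemann surface $\Sigma$ of genus $g$. Let $\gamma$ be a closed geodesic of $|q|^{2/h}$ through the center $x$ of an embedded zero-free Euclidean disc of radius $r$. Then $\ell(\gamma)\ge L$ for the representation $\Phi(\Sigma,q)$.
\end{prop}

\begin{proof}
Choose $\zeta$ near $x$ with $q=d\zeta^h$. Since $h\ge3$, some unit vector $v$ along a wall points to the left of $\gamma$ and makes an angle in $[\frac\pi3,\frac{2\pi}3]$ with it. Put $\eta=1/(100h)$ and $v_\pm=e^{\pm i\eta}v$. We will choose $\eta'\in(0,\eta)$ small, and then $r$ large.

\emph{Step 1: two nearly straight loops.} Pass to the cyclic branched cover on which $d\zeta$ is an abelian differential. Let $I$ be the segment of length $\eta'r/2$ centered at a lift of $x$ and perpendicular to $v_+$. The first return map to $I$ of the flow in direction $v_+$ is an exchange of at most $M=M(g,h)$ intervals. The trajectory from the midpoint of the longest one to its first return is the axis of a zero-free strip of width at least $|I|/M$. Its initial and final segments of length $r/2$ lie in the disc. Replace them by segments starting and ending at $x$.

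This gives a loop $\gamma_+$ at $x$ whose direction stays within $\eta'$ of the parallel vector $v_+$. Each of its points is the center of an immersed Euclidean disc of radius $\eta'r/(4M)$. Construct $\gamma_-$ in the same way.

\emph{Step 2: a large cross-ratio.} Normalize the frame at $x$. By Lemma \ref{decay}, the connection form on the unit tangent of $\gamma_\pm$ is as close as we like to $\iota(v_\pm)$. On $V$, the symmetric operator $\iota(v_\pm)$ has simple top and bottom eigenvalues, with gaps bounded below in terms of $G$. So the holonomy of $\gamma_\pm$ preserves and expands a narrow cone about the top eigenline, whatever the length of the loop. Its inverse does the same for the bottom eigenline.

Hence $\gamma_\pm$ is nontrivial, and its attracting and repelling flags are as close as we like to the flags $C_\pm$ and $C_\pm'$ of the chambers containing $\iota(v_\pm)$ and $-\iota(v_\pm)$. Now $[C_\pm,C_\pm']\ne0$, while $[C_+,C_-']=[C_-,C_+']=0$ because $C_+\ne C_-$. Let $p_\pm$ and $p'_\pm$ be the attracting and repelling points of $\gamma_\pm$ on the circle. For suitable $\eta'$ and $r$ we get
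\begin{equation}\label{big-cr}
{\rm cr}(p_+,p_-;p_+',p_-')\ge2L.
\end{equation}

\emph{Step 3: the position of the endpoints.} Lift all three curves to lines through a point $\tilde x$ of the universal cover. All cone angles are at least $2\pi$, so by Gauss-Bonnet the boundary of an embedded disc turns by at least $2\pi$. Any subarc of $\tilde\gamma_\pm$ has total signed turning at most $2\eta'$ in absolute value. So $\tilde\gamma_\pm$ forms no monogon, and no bigon with $\tilde\gamma$ having a corner at $\tilde x$. It is therefore embedded and meets $\tilde\gamma$ only at $\tilde x$. In particular $\gamma_\pm$ and $\gamma$ have no common power. Thus $p_\pm$ lie in the open arc to the left of $\tilde\gamma$, and $p_\pm'$ lie in the open arc to the right.

The cross-ratio (\ref{big-cr}) is then the $\mu$-mass of a set of geodesics which cross $\tilde\gamma$ and start between $p_+$ and $p_-$. If $p_-$ lies between $\gamma^{-2}p_+$ and $\gamma^2p_+$, this mass is at most $2\ell(\gamma)$, and we are done.

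\emph{Step 4: the remaining case.} Otherwise one of the two forward rays from $\tilde x$ meets the $\gamma^2$-translate of the other. They bound an embedded triangle whose base is the segment of $\tilde\gamma$ from $\tilde x$ to $\gamma^2\tilde x$. The two base angles add up to $\pi$ within $4\eta$. Consider the total excess over $2\pi$ of the cone angles inside the triangle, and the total excess over $\pi$ of the left-hand angles along the base. By Gauss-Bonnet their sum is at most $8\eta$. Each is a nonnegative multiple of $2\pi/h$; for the second, this is because the rotational holonomy of the flat metric has order dividing $h$. So both vanish.

It follows that $\gamma$ bounds a flat cylinder on its left, of circumference $|\gamma|\ge2r$. Lift the maximal such cylinder to a strip. Every segment of length $|\gamma|$ on its far side contains a zero. If the height were at most $|\gamma|$, the two sides of the triangle would reach the far side more than $|\gamma|$ apart, since they start $2|\gamma|$ apart and are nearly parallel. The triangle would then contain a zero. So the height exceeds $|\gamma|$, and the middle curve of the cylinder stays at distance at least $r$ from the zeros.

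Along this curve the connection form is uniformly close to $\iota(v')$ for a constant unit vector $v'$. Let $\nu$ be the top eigenvalue of $\iota(v')$ on $V$. It is bounded below in terms of $G$, and $[\nu/2,\nu]$ contains a spectral gap of length at least $\nu/(2\dim V)$. For large $r$, a narrow cone about the eigenspaces above this gap is preserved and is expanded at rate at least $\nu/4$. Hence $\ell(\gamma)\ge\nu|\gamma|/2\ge L$ for large $r$.
\end{proof}

\subsection{Convergence in families}

For each piece $P$ of a multicurve, fix a primitive closed curve $\delta_P$ which fills $P$.

\begin{lem}\label{short}
Let Hitchin representations $\rho_j$ converge to $z\in\cH_S^c$. Let $\gamma_j$ be primitive closed curves with bounded self-intersection numbers and with $\ell(\rho_j(\gamma_j))$ bounded. Then $\gamma_j$ is disjoint from $c$ for large $j$, and the $\gamma_j$ lie in finitely many homotopy classes.
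\end{lem}

\begin{proof}
Suppose that $\gamma_j$ crosses $e\in c$ along a subsequence. By Theorem \ref{pos-thm}(4), $e$ is loxodromic for $z$. Conjugate so that $\rho_j$ converges on the right-hand piece $P$. Choose a lift of $\gamma_j$ whose attracting point $a$ lies between $p$ and $ep$ and whose repelling point $b$ lies on the left.

The $\gamma_j$-translate of the axis of $e$ separates $a$ from that axis. As $e$ is simple, it does not cross its own translate by $e$. So $\gamma_je^\pm$ lie between $e^{-1}p$ and $e^2p$. By (\ref{period}),
$$\ell(\gamma_j)=\log\frac{[e^\pm,a]\,[\gamma_je^\pm,b]}{[e^\pm,b]\,[\gamma_je^\pm,a]}.$$
Lemma \ref{transverse} bounds $[a,b]$ and both factors of the numerator from below. Hence $[e^\pm,b]$ is bounded below. So the flags $\xi_j(e^+,a,e^-,b)$ subconverge to a pairwise transverse quadruple, which is then positive, and their shear is bounded. By $(*)$, $b_e(\rho_j)$ is bounded along a subsequence. This contradicts convergence to $z$.

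We may now assume that all $\gamma_j$ are nonperipheral curves in one piece $P$. Let $\delta=\delta_P$, and choose $p\in\Lambda_P-\{\delta^\pm\}$. Each crossing of $\gamma_j$ with $\delta$ gives a lift of $\gamma_j$ with one endpoint between $p$ and $\delta p$, and the other across the axis of $\delta$. This lift crosses every geodesic in the box
$$B=[\delta^{-2}p,\delta^{-1}p]\times[\delta^2p,\delta^3p].$$
The resulting pairs lie in a fixed compact subset of the space of crossing pairs of geodesics, on which $\pi_1S$ acts properly discontinuously. So
$$\mu_j(B)\,i(\gamma_j,\delta)\le C\,\ell(\rho_j(\gamma_j)),$$
with $C$ independent of $j$. By Theorem \ref{pos-thm}, $\mu_j(B)$ has a positive limit, and so $i(\gamma_j,\delta)$ is bounded. In a fixed hyperbolic metric, $P-\delta$ consists of polygons and boundary annuli. Geodesic arcs in these with bounded self-intersection number and endpoints on $\delta$ have bounded length. Thus the $\gamma_j$ have bounded hyperbolic length.
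\end{proof}

\begin{prop}\label{proper}
If $y_j\in\cB_S^\aug$ and $\Phi(y_j)\to z$, then a subsequence of $y_j$ converges to a point $y$ with $\Phi(y)=z$.
\end{prop}

\begin{proof}
Points without nodes are dense, $\Phi$ is continuous, $\cB_S^\aug$ is metrizable and $\cH_S^\aug$ is first countable. So we may assume that $y_j=(\Sigma_j,q_j)$ has no nodes. Put $\rho_j=\Phi(y_j)$ and let $z\in\cH_S^c$. Let $\mathcal C$ consist of the curves of $c$ and the curves $\delta_P$. These have bounded $\rho_j$-length. Every essential closed curve crosses one of them, unless it is a power of a curve of $c$.

Since $\overline{\mathcal M}_g$ is compact, there are mapping classes $f_j$ for which a subsequence of $f_j\Sigma_j$ converges in augmented Teichm\"uller space. We claim the differentials $f_jq_j$ are bounded. If not, there are $t_j\to\infty$ for which $f_jq_j/t_j$ subconverges to a regular differential which is nonzero on some component. In that component choose a loop $\delta$ which avoids the zeros and is not homotopic to a power of a simple curve. On $f_j\Sigma_j$, every point of $\delta$ is the center of an embedded zero-free Euclidean disc of radius at least $\epsilon t_j^{1/h}$. Some curve in $f_j\mathcal C$ has nonzero intersection number with $\delta$, so its flat geodesic meets $\delta$. This contradicts Proposition \ref{flat-disc}.

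So along a subsequence $f_jy_j\to y'\in\cB_S^{c'}$, and $f_j\rho_j\to\Phi(y')$. Apply Lemma \ref{short} to this sequence. After passing to a subsequence, $f_j\gamma$ is independent of $j$ and disjoint from $c'$ for each $\gamma\in\mathcal C$. Hence $c'\subset f_jc$. The Dehn twists about $c$ generate a subgroup of finite index in the group of mapping classes fixing each curve of $\mathcal C$. So we may assume $f_j=fT_j$, with $f$ fixed and $T_j$ a product of such twists.

Now $T_jy_j$ converges to $y=f^{-1}y'$, whose nodes lie in $c$, and $T_j\rho_j$ converges to both $\Phi(y)$ and $z$. If some $e\in c$ were not a node of $y$, the first convergence would give it loxodromic limiting holonomy and bounded bulge, contradicting the second. So $y\in\cB_S^c$, and therefore $y_j\to y$. The restrictions and bulges have unique limits, so $\Phi(y)=z$.
\end{proof}

\subsection{Rigidity with fixed residues}

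For a surface $P$ with $n\ge0$ punctures, let
$$\Psi_P\colon\cB_P\to\big(\Hom(\pi_1P,G)/G\big)\times\co^n$$
record the holonomy and the residues. Fix three nonperipheral elements of $\pi_1P$ with distinct attracting points. Let $\mathcal O_P$ be the open set of conjugacy classes for which these elements are loxodromic with a positive triple of attracting flags, and for which all boundary holonomies are regular. The group $G$ acts freely and properly on these representations, so $\mathcal O_P$ is a Hausdorff manifold of dimension $|\chi(P)|\dim G$. By Proposition \ref{ends}, $\Psi_P$ takes values in $\mathcal O_P\times\co^n$.

\begin{prop}\label{rigid}
$\Psi_P$ is locally injective.
\end{prop}

\begin{proof}
Near $y=(\Sigma,q)$, parametrize Teichm\"uller space by a vector space of smooth Beltrami differentials supported in a fixed compact set. Trivialize the bundle so that the residues are among the fiber coordinates. Suppose $y_j\ne y_j'$ both tend to $y$ and have the same image. Let $\epsilon_j$ be their distance. We may assume $(y_j'-y_j)/\epsilon_j\to(\nu,\dot q)\ne0$, where $\nu$ is a Beltrami differential. We will show that this vector is zero.

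\emph{Step 1: linearization.} Near a puncture the conformal structures agree. So do the residues, and hence $|q_j-q_j'|_k\le C\epsilon_j|z|^{1/2}$. Write the solution for $y_j'$ relative to a conformal background metric which equals $m_j$ near the punctures and is $O(\epsilon_j)$-close to it in $C^\infty$ elsewhere. This background is uniformly comparable to $m_j'$, so both solutions are uniformly bounded. Their difference $f$ satisfies $\Delta f=M_jf+O(\epsilon_j)$, where $M_j$ is an average of Hessians of $Q$ and so is bounded and uniformly positive. By the Omori-Yau principle, $|f|\le C\epsilon_j$.

Thus $f/\epsilon_j$ subconverges to a bounded solution $\dot u$ of the linearized equation. Near a puncture, $\Delta|\dot u|\ge\epsilon|\dot u|-C|z|^{1/2}$ weakly. So $\dot u$ decays exponentially in each end where the residue of $y$ is nonzero. The difference quotients of the connections converge to a form
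$$\dot D=\dot\nabla+\psi+\psi^*,\qquad \psi^{0,1}=\nu\phi\,d\bar z,$$
where $\dot\nabla$ has values in $\fk_\co\cap\fg_0$ and $\psi$ has values in $\fp_\co\cap\fg_1$. By interior estimates, $\dot D$ is bounded with respect to $m$, and it decays exponentially in the cylindrical ends. The holonomies of $y_j$ and $y_j'$ agree in the manifold $\mathcal O_P$, so the cohomology class of $\dot D$ vanishes. Hence $\dot D=DJ$ for a section $J$ of the adjoint bundle.

\emph{Step 2: $J$ grows subexponentially.} In a cylindrical end, choose a straight ray going out the end in a direction which lies on no wall. In a cusp choose a vertical ray. By Lemma \ref{decay} and (\ref{cusp-form}), in a parameter $t$ comparable to arc length, the connection along the ray is $d+\ad(H+o(1))\,dt$ for a regular $H\in\fp$.

We use the roughness of exponential dichotomies \cite{coppel}. The growth exponents of flat sections along the ray are the eigenvalues of $-\ad H$, with multiplicity. If $a$ is not an eigenvalue, an inhomogeneous equation with right-hand side $O(e^{at})$ has a solution which is $O(e^{at})$. So on the universal cover of the end there is a solution $J^0$ of $DJ^0=\dot D$ which grows subexponentially along the ray, and which decays exponentially in the cylindrical case. The cross-sections of the end have bounded length, so these bounds hold on a fundamental strip.

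Let $\fb$ and $\fn$ be the spaces of flat sections with exponents $\le0$ and $<0$. Exponents are subadditive under the bracket. So $\fn$ is a subalgebra of nilpotent elements, of dimension $(\dim G-l)/2$, and it is normalized by $\fb$. Therefore $\fb$ is a Borel subalgebra with nilradical $\fn$. The holonomy $A$ of the end preserves $\fb$, so $1-\Ad A$ maps $\fb$ into $\fn$. Since $A$ is regular, counting dimensions shows that this map is onto and that its kernel is the whole centralizer of $A$. Thus
\begin{equation}\label{borel}
(1-\Ad A)^{-1}\fn=\fb.
\end{equation}

The difference between $J^0$ and its translate by the deck transformation is a flat section which decays exponentially. In a cylinder this is clear. In a cusp it holds because the length of the horocycles decays exponentially, while $dJ^0$ grows subexponentially. Since $J$ is single-valued, $(1-\Ad A)(J-J^0)\in\fn$. By (\ref{borel}), $J-J^0\in\fb$. So $J$ grows subexponentially.

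\emph{Step 3: the Bochner identity.} Let $X$ be the component of $J$ in $\fp_\co\cap\fg_1$, and $Y$ the component in $\fk_\co\cap\fg_2$. Since $h\ge3$, the equation $DJ=\dot D$ contains
\begin{equation}\label{jacobi}
\nabla_{\bar z}X+[\phi^*,Y]=\nu\phi,\qquad \nabla_zY+[\phi,X]=0.
\end{equation}
For the Hermitian product on $\fg_\co$ we have $\langle\phi,[\phi^*,Y]\rangle=\langle[\phi,\phi],Y\rangle=0$. Using also $\nabla_z\phi^*=0$, we get
\begin{equation}\label{bochner}
\partial_{\bar z}\langle X,[\phi^*,Y]\rangle=-|[\phi^*,Y]|^2-|[\phi,X]|^2 .
\end{equation}

The kernel of $\ad\phi$ on $\fg_1$ is $\co\phi$. Indeed, $[\phi,X]=0$ means that $\phi_aX_b=\phi_bX_a$ for adjacent nodes $a,b$ of the affine Dynkin diagram, and $\phi_1,\dots,\phi_l$ do not vanish. Since $u$ and $\kappa$ are bounded, $\ad\phi$ is uniformly injective, with respect to $m$, on the orthogonal complement of $\phi$ in $\fg_1$. Only the part of $X$ in this complement contributes to $\langle X,[\phi^*,Y]\rangle$. So the global form $\langle X,[\phi^*,Y]\rangle\,dz$ has norm at most $C|[\phi,X]|\,|[\phi^*,Y]|$.

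Let $I(t)$ be the integral of $|[\phi^*,Y]|^2+|[\phi,X]|^2$ over the surface truncated at distance $t$ along the ends. Stokes' theorem and (\ref{bochner}) give $I(t)\le CI'(t)$. By Step 2, $I$ grows subexponentially. Hence $I\equiv0$.

So $[\phi^*,Y]=0$ and $X=v\phi$ for a vector field $v\,\partial_z$, and (\ref{jacobi}) gives $\nu=v_{\bar z}$. Near a puncture $v$ is holomorphic, and it is $O(|z|^{1/2})$ by Step 2, so it vanishes there. Thus $\nu$ is infinitesimally trivial, and $\nu=0$ by our choice of coordinates. Then $v$ is a holomorphic vector field vanishing at the punctures, so $v=0$. The $\fp_\co\cap\fg_1$ part of $DJ=\dot D$ now reads $\psi=[\phi,Y_0]\,dz$ with $Y_0\in\fg_0$. The product (\ref{q-product}) is invariant under the torus $\exp\fg_0$, so $\dot q=0$. This is the desired contradiction.
\end{proof}

\subsection{Proofs of the main theorems}\label{end-subsec}

\begin{proof}[Proof of Theorem \ref{all-ranks}]
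By construction $\Phi$ is equivariant and preserves strata. It is continuous by Proposition \ref{continuous}. It is closed and has compact fibers by Proposition \ref{proper}. It is locally injective on strata by Lemma \ref{residues} and Proposition \ref{rigid}, so its fibers are finite. Continuity, closedness and finiteness of fibers pass to the quotients by $MCG(S)$.

Over Teichm\"uller space, (\ref{toda}) has invertible linearization, so $\Phi$ is real-analytic. It is an immersion \cite{labourie17}, and we have shown it is proper. Thus finitely many analytic branches of the image pass through each point, and the set of $y$ which share their image with another point is closed and analytic. Consider those $y$ whose branch has the same germ as the branch of another point. They form an open set, which is also closed by properness, local injectivity and the identity theorem.

This set contains no point with $q=0$. Indeed, for a Fuchsian representation every equivariant harmonic map takes values in the invariant hyperbolic plane. If the map is conformal, as it is for a cyclic Higgs bundle, then it is the uniformizing map, and this determines $(\Sigma,q)$. By connectedness the set is empty, and so the analytic set above is nowhere dense.
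\end{proof}

In rank two we first prove the analog of Labourie's theorem for punctured surfaces.

\begin{thm}\label{punctured}
Let $l=2$ and let $P$ have $n\ge1$ punctures. Then $\Psi_P$ is a homeomorphism from $\cB_P$ onto the set of pairs $(\rho,(R_e))$ such that $\rho$ is positive and $\lambda(\rho(e))$ is $W$-conjugate to $\iota(R_e^{1/h})$ for each boundary curve $e$.
\end{thm}

\begin{proof}
Let $\cY_P\subset\mathcal O_P\times\co^n$ be the set where the semisimple part of each $\rho(e)$ is conjugate to $\exp\iota(R_e^{1/h})$. It contains the image of $\Psi_P$. We claim it is a topological manifold. Near a point of $\cY_P$, lift the boundary holonomies to the simply connected split group and take their $l$ fundamental characters. Then $\cY_P$ is defined by setting these equal to continuous functions of the $R_e$.

At a regular element, the differentials of the fundamental characters are independent \cite{steinberg}, so they are coordinates on $H^1(\langle e\rangle,\fg)$. The restriction $H^1(P,\fg)\to\bigoplus_eH^1(\langle e\rangle,\fg)$ is onto, because its cokernel is dual to $H^0(P,\fg)=0$. So the characters define a local submersion from $\mathcal O_P$ to $\re^{nl}$, and $\cY_P$ is a manifold of dimension $|\chi(P)|\dim G-nl+2n$. Since $l=2$ and $\dim G=l(h+1)$, this is the dimension of $\cB_P$. By Proposition \ref{rigid} and invariance of domain, $\Psi_P\colon\cB_P\to\cY_P$ is a local homeomorphism.

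Next suppose $\Psi_P(y_j)$ converges to some $(\rho,(R_e))$. Let $S$ be the double of $P$, with multicurve $c$ and second piece $P'$. Choose a convergent sequence $y_j'\in\cB_{P'}$ whose residues match those of $y_j$. The restrictions and bulges of $\Phi(y_j,y_j')$ converge, and by a diagonal argument their limit lies in $\cH_S^c$. By Proposition \ref{proper}, $y_j$ subconverges to a preimage of $(\rho,(R_e))$. So $\Psi_P$ is proper and has closed image. It is therefore a finite covering of a component $\cY_P^0$ of $\cY_P$. As $\cB_P$ is a cell, this is the universal covering. No nontrivial finite group acts freely on a cell, so $\Psi_P$ is a homeomorphism onto $\cY_P^0$.

It remains to identify $\cY_P^0$. All its representations are positive. Conversely, let $\rho$ be positive, and orient the boundary curves as the boundary of $P$. The flags $x_e$ of Lemma \ref{contract} define an equivariant framing. Tuples of them are limits of positive tuples and are pairwise transverse by Lemma \ref{transverse}, so the framing is positive.

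By Fock-Goncharov \cite{fg}, the positively framed representations form a cell $\mathcal X$, and the Cartan part of each boundary holonomy, read in its framing flag, lies in $\exp\fa$. Since $\fa=\iota(\co)$, we may write it as $\exp\iota(\omega_e)$ and put $R_e=\omega_e^h$. This defines a continuous map on $\mathcal X$. The preimage of $\cY_P^0$ is closed, because $\Psi_P$ has closed image. It is open, because $\mathcal O_P$ is open and $\cY_P^0$ is open in $\cY_P$. It contains the finite-area Fuchsian representations. So it is all of $\mathcal X$, and each positive $\rho$ occurs in $\cY_P^0$ with some residues.

Any other admissible residues for $\rho$ are obtained by applying a reflection in a wall to some of the $\omega_e$. This operation is a homeomorphism of $\cY_P$ which fixes the finite-area Fuchsian points, so it preserves $\cY_P^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
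Over Teichm\"uller space, $\Phi$ is a bijection onto $\cH_S$ \cite{labourie17}. On every other stratum it is injective, by Lemma \ref{residues} and Theorem \ref{punctured}. By Theorem \ref{all-ranks} it is continuous and closed. Its image contains the dense set $\cH_S$, so it is onto. Hence $\Phi$ is an equivariant homeomorphism, and it descends to the moduli spaces.

Finally, take positive representations of the pieces of $c$ with matching Jordan projections. By the proof of Lemma \ref{residues}, there is one admissible residue at each curve which is not loxodromic. At each loxodromic curve there are two, one for each sign of the bulge. By Theorem \ref{punctured}, every such choice comes from exactly one point of $\cB_S^c$. This gives the stated description of $\cH_S^\aug$.
\end{proof}

\end{document}
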